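# A Half-Integer Power of Temperature in the Thermodynamics of Two-Dimensional Fermi Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry the low temperature expansion of a two-dimensional Fermi liquid (FL) one step past the known $T^2$ term in the specific heat. The next term is proportional to $T^{5/2}$. It comes from the thermal smearing of the $2p_F$ singularity of the particle-hole bubble, and it first appears at third order in the interaction. Keeping every diagram through this order, for a general smooth interaction, we find that its coefficient is a universal cubic form in the density and spin backscattering amplitudes. The coefficient is non-zero for every repulsive potential. In the paramagnon model we obtain it to all orders in the coupling.

---

The specific heat of a FL is linear in temperature, as in a free gas, and it is the corrections to this law that show the long range correlations between quasiparticles. In three dimensions the first correction is $T^3\ln T$ [1]. Coffey and Bedell [2] showed that in two dimensions (2D) it is $T^2$, and a term of this form has been seen in $^3$He monolayers [3]. They kept only long wavelength fluctuations, and concluded that the entropy in 2D is a series in integer powers of $T$.

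The $T^2$ term has since been studied in great detail. Chubukov and Maslov [4] traced it to backscattering, with contributions from momentum transfers near $0$ and near $2p_F$. Chubukov, Maslov, Gangadharaiah and Glazman [5] expressed it through the squares of the backscattering amplitudes. Logarithmic corrections to it were found by Aleiner and Efetov [6], calculated at third order by Chubukov and Maslov [7], and summed in the leading logarithmic approximation by Meier, Pépin and Efetov [8]. All of these results concern the power $T^2$. Fractional powers are known in other quantities. The two-hole bound state gives an $|\epsilon|^{5/2}$ term in the self-energy [9], and inflection points of the Fermi surface give fractional powers in the spin susceptibility [10]. To our knowledge none has been reported in the specific heat of a FL with a circular Fermi surface.

In this Letter we show that the term following $T^2$ is not $T^3$ but $T^{5/2}$, and we calculate its coefficient. Its origin is the dynamic Kohn anomaly, whose square was shown in Refs. [4,5] to contribute to the $T^2$ term. The new term comes from the cube of the anomaly, and it is missed if the zero temperature bubble is used in the frequency sum.

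We consider spin-1/2 fermions in an area $L^2$, with

$$H=\sum_{\mathbf k\sigma}\xi_{\mathbf k}\,c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+\frac1{4L^2}\sum V(12;34)\,c^\dagger_1c^\dagger_2c_4c_3 . \tag{1}$$

The dispersion $\xi_{\mathbf k}$ is smooth and isotropic, has a positive definite Hessian, and vanishes at $|\mathbf k|=p_F$. The antisymmetrized vertex $V$ is Hermitian, conserves momentum, and is invariant under spatial and spin rotations. It is smooth in the momenta and vanishes when any of them is large. This includes the contact interaction, and any potential with a smooth Fourier transform $U(q)$, with a smooth band cutoff above $p_F$.

We set $\hbar=k_B=1$, $N=p_F/2\pi v_F$ and $T_F=p_Fv_F/2$. For $|\mathbf p|=p_F$ we write

$$V(\mathbf p\alpha,-\mathbf p\beta;\mathbf p\gamma,-\mathbf p\delta)=V_0\,\delta_{\alpha\gamma}\delta_{\beta\delta}-V_\pi\,\delta_{\alpha\delta}\delta_{\beta\gamma}. \tag{2}$$

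For a potential, $V_0=U(0)$ and $V_\pi=U(2p_F)$. The backscattering amplitudes in the symmetric (density) and antisymmetric (spin) channels are $A_s=N(2V_0-V_\pi)$ and $A_a=-NV_\pi$.

We find that through third order in $V$, and for any $\delta>0$, the thermodynamic potential per unit area is

$$\Omega=\Omega_0+\Omega_1T^2+T^3P(\ln T)+\frac{\kappa N}{2}\left(A_s^3+9A_sA_a^2+6A_a^3\right)\frac{T^{7/2}}{T_F^{3/2}}+O(T^{4-\delta}). \tag{3}$$

Here $P$ is a polynomial, the subject of Refs. [4–8]. The constant $\kappa$ is a pure number, given exactly by Eqs. (22) and (23), and $0.339<\kappa<0.351$. The corresponding term in the specific heat per particle is

$$\frac{\delta C_V}{n}=-\frac{35\kappa}{16}\left(A_s^3+9A_sA_a^2+6A_a^3\right)\left(\frac T{T_F}\right)^{5/2}. \tag{4}$$

To derive Eq. (3) we first reduce the diagrams to products of bubbles and give a rule for summing singular functions. We then go through the singular regions in turn.

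Expanding about the thermal Hartree-Fock state removes all diagrams in which a line begins and ends on the same vertex. One second order diagram remains. At third order each pair of vertices is joined by two lines, which are either all antiparallel or all parallel. Hence

$$\Omega=\Omega_{HF}+T\sum_\nu\int\!\frac{d^2q}{(2\pi)^2}\left[-\frac18{\rm Tr}(V^{ph}\chi)^2+\frac16{\rm Tr}(V^{ph}\chi)^3+\frac1{24}{\rm Tr}(V^{pp}\Pi)^3\right], \tag{5}$$

where $\nu$ is a bosonic Matsubara frequency and the traces run over spin and the relative momentum $\mathbf k$. The kernels are

$$V^{ph}=V(\mathbf k+\tfrac{\mathbf q}2,\mathbf k'-\tfrac{\mathbf q}2;\mathbf k-\tfrac{\mathbf q}2,\mathbf k'+\tfrac{\mathbf q}2),\qquad V^{pp}=V(\tfrac{\mathbf q}2+\mathbf k,\tfrac{\mathbf q}2-\mathbf k;\tfrac{\mathbf q}2+\mathbf k',\tfrac{\mathbf q}2-\mathbf k').$$

For a contact interaction $I$ the bracket is the familiar $-I^2\chi^2/2-I^3\chi^3/3+I^3\Pi^3/3$. The terms with $\nu<0$ are complex conjugates of those with $\nu>0$, so we keep $\nu\ge0$ and take the real part. We postpone the Hartree-Fock shift of the dispersion to the end.

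Take $\mathbf q$ along the first axis and expand the kernels in Fourier series in $\mathbf k$ and $\mathbf k'$. Each trace becomes a sum of products of bubbles with smooth, compactly supported form factors $\varphi$,

$$B[\varphi]=\int\!\frac{d^2k}{(2\pi)^2}\,\varphi(\mathbf k)\,\frac{f(e)-f(\xi_+)}{D-i\nu},\qquad D=\xi_+-e,\qquad \xi_\pm=\xi_{\mathbf k\pm\mathbf q/2}. \tag{6}$$

Here $f$ is the Fermi function, $e=\xi_-$ for $\chi$, and $e=-\xi_-$ for $\Pi$. The Fourier coefficients fall faster than any power, while our estimates use only a fixed number of derivatives of $\varphi$. We may therefore work term by term. Throughout, "smooth" means that sufficiently many derivatives exist.

With $w=-f'$ there are two ways of writing $B$ as a thermal average. The first, due to Maldague [11], uses $f(e)=\int d\xi\,w(\xi)\Theta(\xi-e)$. It turns Eq. (6) into an average of integrals over the discs $\xi_\pm<\xi$, together with an integral over the whole plane in the case of $\Pi$. The second is

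$$B[\varphi]=\int\! d\xi\,w(\xi)\int_0^1\!ds\int\!\frac{d^2k}{(2\pi)^2}\,\varphi\;\delta(e+sD-\xi)\,\frac{D}{D-i\nu}. \tag{7}$$

Since $|D/(D-i\nu)|\le1$, Eq. (7) shows that $B$ is continuous as $\nu\to0^+$ for $q\ne0$. It also shows that multiplying $w$ by a smooth even cutoff at a small fixed $|\xi|$ changes $\Omega$ by an exponentially small amount. We make this change.

We need three elementary facts.

(i) Let $h(y)$ be smooth with compact support, and let the $D_j(y)$ be real and smooth with $\partial_yD_j>0$ on that support. Then $\int dy\,h\prod_j(D_j-i\nu)^{-1}$ is smooth in $\nu\ge0$ and in any parameters. To see this, write $(D_j-i\nu)^{-1}=i\int_0^\infty d\tau_j\,e^{-\tau_j(\nu+iD_j)}$. The $y$ derivative of the total phase is at least a constant times $\sum\tau_j$, so integration by parts in $y$ gives decay faster than any power of $\sum\tau_j$. A single factor needs only $\partial_yD\neq0$. It may also be replaced by a power or logarithm of $D\pm i\nu$, as is seen by taking $D$ as the variable.

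(ii) For smooth, compactly supported $H$, and $z$ in the closed upper or lower half plane,

$$\int_0^\infty\!\frac{y^{1/2}H(y)\,dy}{y+z}={\rm smooth}-\pi h(z)z^{1/2},\qquad \int_0^\infty\!\frac{H(y)\,dy}{y+z}={\rm smooth}-h(z)\ln z, \tag{8}$$

with $h$ smooth and $h(0)=H(0)$. This follows on writing $H$ as $e^{-y}$ times a polynomial, plus a remainder that vanishes to high order at $y=0$.

(iii) The thermal average of a smooth function of $\xi$ is smooth in $T\ge0$ and has an even Taylor series in $T$. This is the Sommerfeld expansion.

We call a function *regular* if it is smooth in $q$, $\nu\ge0$ and $T\ge0$, with an even Taylor series in $T$. By the Euler-Maclaurin formula a regular integrand contributes $c_0+c_2T^2+O(T^4)$. Large $\nu$ causes no difficulty, because $\partial_\nu^jB=O(\nu^{-1-j})$ and every term contains at least two bubbles.

The bubbles are regular away from the two points $(q,\nu)=(0,0)$ and $(2p_F,0)$. This is clear when $\nu$ is bounded away from zero. When $q$ is away from $0$ and $2p_F$, convexity gives $\nabla_{\mathbf k}D\ne0$ on the curve $D=0$. This curve also crosses the boundaries of the discs transversally, since tangency would require the two Fermi circles to touch. The density of values of $D$ in each disc is then smooth near $D=0$, and (i) and (iii) apply.

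Near either singular point $q_0$ we put

$$x=v_F(q-q_0)/2,\qquad r=(x^2+\nu^2)^{1/2},\qquad \rho=(r^2+T^2)^{1/2}.$$

We say that $G(x,\nu,T)$ is *of order* $\alpha$ if $|G|\le CT^\alpha$ for $r\le T$, while for $r\ge T$

$$G=G_0(x,\nu)+T^2G_2(x,\nu)+G_4,\qquad |\partial_\nu^jG_{l}|\le Cr^{\alpha-l-j}\ \ (l=0,2),\qquad |\partial_\nu^jG_4|\le CT^4r^{\alpha-4-j}. \tag{9}$$

Orders add under multiplication, and a smooth function of quantities of order 0 is of order 0. A regular function is a constant plus a function of order 1.

Let $\mathcal S[G]=2T\sum'_{\nu\ge0}\int dx\,G$, where the term $\nu=0$ has half weight, and let $\eta(r)$ be a smooth cutoff equal to 1 near $r=0$. Divide the region of summation smoothly into shells $r\sim R$, with $R$ running through powers of 2. For $R\gtrsim T$, the Euler-Maclaurin formula with its fourth derivative remainder gives the contribution of one shell as

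$$b_0R^{\alpha+2}+b_2R^\alpha T^2+O(R^{\alpha-2}T^4), \tag{10}$$

where $b_0$ and $b_2$ are bounded and independent of $T$. The core $r\lesssim T$ gives $O(T^{\alpha+2})$. Summing over shells we find, for $0<\alpha<2$,

$$\mathcal S[\eta G]=c_0+c_2T^2+O(T^{\alpha+2}). \tag{11}$$

A function of order 2, with or without factors of $\ln\rho$, is also of order $2-\delta$. It therefore contributes only $c_0+c_2T^2+O(T^{4-\delta})$.

More can be said if $G$ is also homogeneous of degree $\alpha$ in $(x,\nu,T)$. Then $b_0$ and $b_2$ do not depend on $R$. Embed $G$ in a family of such functions that depends analytically on the degree, for example $G\rho^\gamma$. For ${\rm Re}\,\alpha<-2$ the sum without a cutoff converges, and by scaling it equals $KT^{\alpha+2}$.

By Eq. (10), the part $\mathcal S[(1-\eta)G]$ consists of two geometric series and a remainder $O(T^4)$. It continues to ${\rm Re}\,\alpha<2$, with poles only at $\alpha=-2$ and $0$. The part $\mathcal S[\eta G]$ has no singularities in $\alpha$. Hence $K$ continues as well, and for $0<\alpha<2$

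$$\mathcal S[\eta G]=c_0+c_2T^2+KT^{\alpha+2}+O(T^4). \tag{12}$$

Thus $K$ is the usual finite part, and it can be calculated with any analytic family. Differentiating with respect to $\gamma$ shows that factors of $\ln\rho$ replace $K$ by a polynomial in $\ln T$.

We now determine the bubbles near the singular points, beginning with $\chi$ near $q=0$. In Eq. (7) the delta function confines $\mathbf k$ to a smooth closed curve with polar angle $\theta$. On this curve $D=qb$, where $b$ is smooth and close to $v_F\cos\theta$. The zeros of $b$ in $\theta$ are simple. By (i), the integral of $qb/(qb-i\nu)$ over $\theta$ is smooth in $\xi$ and in the polar coordinates of $(x,\nu)$. Therefore $\chi$ is a homogeneous function of degree 0 plus a function of order 1. The measure $q\,dq$ raises these orders to 1 and 2. The only singular term from this region is $T^3$, up to $O(T^{4-\delta})$.

Next consider $\Pi$ near $q=2p_F$. Here $D\ge2\xi_{\mathbf q/2}+ck^2$, so the part of the integral away from $\mathbf k=0$ is regular. Near $\mathbf k=0$ we use Eq. (7). Since $\partial(e+sD)/\partial k_1\simeq v_F$, the delta function can be used to eliminate $k_1$. After this $D$ is a smooth function of $(q,k_2,s,\xi)$ with $\partial_qD\simeq v_F>0$.

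The denominators of all the bubbles in the ladder thus increase together with $q$. By (i) and (iii) their product is regular once $q$ has been integrated over. This region gives no singular term at all.

The two remaining cases lead to similar integrals. For $\Pi$ near $q=0$ we use $D$ and $\theta$ as coordinates near the boundary of each disc. On the boundary $D$ takes the value $t=2\xi\pm v_Fq\cos\theta+\dots$, and Eq. (8) gives

$$\Pi={\rm regular}+\sum_\pm\int d\xi\,w(\xi)\oint d\theta\;h\,\ln(t-i\nu). \tag{13}$$

For $\chi$ near $q=2p_F$, take first the disc $\xi_-<\xi$. The function $D$ can be small in it only near $\mathbf k=0$. Its minimum, $t=2(x-\xi)+\dots$, lies at the tip of the disc. If $y$ is the distance from the tip along $\mathbf q$, then to leading order the disc is $y>k_2^2/2p_F$ and $D=t+2v_Fy$. The density of values of $D$ is therefore $(D-t)^{1/2}$ times a smooth function. Its leading form is

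$$\frac{\varphi(0)}{(2\pi)^2}\,\frac{1}{2v_F}\;2\left[\frac{p_F(D-t)}{v_F}\right]^{1/2}=\frac{N\varphi(0)}{2\pi}\left(\frac{D-t}{2T_F}\right)^{1/2}.$$

The other disc gives the same with $\nu\to-\nu$. By Eq. (8), $\chi=\chi_{\rm reg}+\chi_{\rm sing}$, where $\chi_{\rm reg}$ is regular and

$$\chi_{\rm sing}=-\frac12\sum_\pm\int d\xi\,w(\xi)\,h_\pm\,(t\pm i\nu)^{1/2}. \tag{14}$$

The functions $h_\pm$ are smooth and equal $N\varphi(0)(2T_F)^{-1/2}$ at $x=\nu=\xi=0$.

In Eqs. (13) and (14) we put $(x,\nu,T,\xi)=\rho\,(\hat x,\hat\nu,\hat T,\hat\xi)$. Both $h$ and $t/\rho$ are smooth in $\rho\ge0$ and in the hatted variables, and $\partial_\xi t\ne0$. When $\hat T$ is bounded away from zero, (i) in the variable $\hat\xi$ shows that the rescaled integrals are smooth.

When $\hat T$ is small we split the integral at a small fixed $|\hat\xi|$. The outer part vanishes exponentially with $\hat T$, together with all its derivatives, again by (i). In the inner part $(t\pm i\nu)/\rho$ has no zero in Eq. (14), and only simple zeros in $\theta$ in Eq. (13). The function being averaged is then smooth in $\hat\xi$, and (iii) applies. It follows that

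$$\Pi=\sigma_1\ln\rho+\sigma_2,\qquad \chi_{\rm sing}=\rho^{1/2}\sigma_3 .$$

Each $\sigma$ is smooth in $\rho$ and in the direction $(\hat x,\hat\nu,\hat T)$, with an even Taylor series in $\hat T$. Each is therefore its value at $\rho=0$, which is homogeneous of degree 0, plus a function of order 1.

With the measure $q\,dq$, the particle-particle ladder near $q=0$ thus contributes $T^3$ times a polynomial in $\ln T$, up to $O(T^{4-\delta})$. The only possible source of a half-integer power is $\chi$ near $2p_F$. Setting $\rho=0$ in $\sigma_3$ we have

$$\chi_{\rm sing}=-\frac{N\varphi(0)}{T_F^{1/2}}\,{\rm Re}\,a+(\text{order }\tfrac32),\qquad a=\int d\xi\,w(\xi)\,(z-\xi)^{1/2},\qquad z=x+\frac{i\nu}2, \tag{15}$$

where $w$ no longer carries a cutoff. At $T=0$ this is the known singularity of the 2D polarizability [5,12].

Let the integrand be any smooth function $\Phi(q;\chi_1,\chi_2,\dots)$ of finitely many particle-hole bubbles. Let $\chi_j^0$ be their values at $q=2p_F$, $\nu=T=0$, and define

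$$F(y)=\Phi\big(2p_F;\ \chi_j^0+N\varphi_j(0)\,y\big).$$

We expand $\Phi$ in powers of $\chi_{\rm sing}$. The term of degree zero is regular. The linear term is a regular function times Eq. (14), and it becomes regular after the $x$ integration by (i), because $\partial_xt\neq0$. By Eq. (15) the remaining terms are

$$\frac{F''(0)}{2T_F}({\rm Re}\,a)^2-\frac{F'''(0)}{6T_F^{3/2}}({\rm Re}\,a)^3+(\text{order }2).$$

The measure is $d^2q/(2\pi)^2=4N[1+O(x)]\,dx$. Equations (11) and (12) then give the singular contribution of this region,

$$\Omega_{2p_F}=\frac{2NF''(0)}{T_F}M_2-\frac{2NF'''(0)}{3T_F^{3/2}}M_3+O(T^{4-\delta}), \tag{16}$$

where $M_l$ is the finite part of $\mathcal S[({\rm Re}\,a)^l]$. By scaling, $M_2\propto T^3$ and $M_3\propto T^{7/2}$.

To evaluate these we replace the exponent $1/2$ in $a$ by $\lambda$ and continue from $\lambda<-1$, where both sums converge. In units $\pi T=1$ the Fourier transform of $w$ is $\tau/\sinh\tau$, and $z=x+i|m|$ with $m$ an integer. Then

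$$a=c_\lambda\int_0^\infty d\tau\,\frac{\tau^{-\lambda}e^{iz\tau}}{\sinh\tau},\qquad c_\lambda=\frac{e^{i\pi\lambda/2}}{\Gamma(-\lambda)} . \tag{17}$$

Pure powers of $a$ or of $\bar a$ integrate to zero over $x$, since they contain Fourier components of one sign only. Hence $({\rm Re}\,a)^2$ may be replaced by $|a|^2/2$, and $({\rm Re}\,a)^3$ by $\frac34{\rm Re}(a^2\bar a)$. The frequency sum is $\sum_me^{-2|m|\tau}=\coth\tau$. We also use

$$Y(\beta)=\int_0^\infty d\tau\,\tau^{\beta-1}\frac{\cosh\tau}{\sinh^3\tau}=2^{2-\beta}\,\Gamma(\beta)\,\zeta(\beta-2), \tag{18}$$

which follows from $\cosh\tau/\sinh^3\tau=4\sum_{k\ge1}k^2e^{-2k\tau}$.

For the square we find $M_2=\pi|c_\lambda|^2\,T(\pi T)^{2\lambda+1}Y(1-2\lambda)$. At $\lambda=1/2$ we have $c_\lambda=-e^{i\pi/4}/2\sqrt\pi$ and $Y(0)=4\zeta'(-2)=-\zeta(3)/\pi^2$, so that

$$M_2=-\tfrac14\zeta(3)T^3 . \tag{19}$$

For the cube we find

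$$M_3=\frac{3\pi}{2}\,{\rm Re}(c_\lambda^2\bar c_\lambda)\;T(\pi T)^{3\lambda+1}\,\mathcal I(\lambda),\qquad \mathcal I(\lambda)=\int_0^\infty\!\!\int_0^\infty\frac{d\tau_1d\tau_2\,(\tau_1\tau_2\tau)^{-\lambda}\coth\tau}{\sinh\tau_1\sinh\tau_2\sinh\tau}, \tag{20}$$

with $\tau=\tau_1+\tau_2$. We insert $(\sinh\tau_1\sinh\tau_2)^{-1}=(\coth\tau_1+\coth\tau_2)/\sinh\tau$, put $\tau_1=\tau y$, and write $\coth u=1/u+\mathcal L(u)$. This gives

$$\mathcal I(\lambda)=\frac{2\,\Gamma(-\lambda)\Gamma(1-\lambda)}{\Gamma(1-2\lambda)}\,Y(1-3\lambda)+2\int_0^\infty\! d\tau\,\tau^{1-3\lambda}\frac{\cosh\tau}{\sinh^3\tau}\int_0^1\!\frac{dy\,\mathcal L(\tau y)}{[y(1-y)]^\lambda}. \tag{21}$$

The first term vanishes at $\lambda=1/2$. The second is continued to $0<\lambda<2/3$ by subtracting the leading power of $\tau$ at the origin. We obtain $\mathcal I(1/2)=-J$, where

$$J=\int_0^\infty\frac{d\tau}{\tau^{1/2}}\left[\frac{\pi}{3\tau^2}-\ell(\tau)\frac{\cosh\tau}{\sinh^3\tau}\right],\qquad \ell(\tau)=2\int_0^1\frac{dy\,\mathcal L(\tau y)}{\sqrt{y(1-y)}} . \tag{22}$$

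Since ${\rm Re}(c_{1/2}^2\bar c_{1/2})=-1/(8\sqrt2\,\pi^{3/2})$,

$$M_3=\tfrac32\,\kappa\,T^{7/2},\qquad \kappa=\frac{\pi^2J}{8\sqrt2}. \tag{23}$$

It remains to show that $J\ne0$. From $\mathcal L(u)=\sum_{k\ge1}2u/(u^2+\pi^2k^2)$, the successive Taylor polynomials of $\mathcal L$ lie alternately above and below it for all $u>0$. The same is therefore true of

$$\ell(\tau)=\frac\pi3\tau-\frac\pi{72}\tau^3+\frac\pi{960}\tau^5-\frac{143\pi}{1612800}\tau^7+\dots$$

It follows that $J$ lies between the sums of the first three and the first four terms of

$$-\frac\pi3Y(\tfrac32)+\frac\pi{72}Y(\tfrac72)-\frac\pi{960}Y(\tfrac{11}2)+\frac{143\pi}{1612800}Y(\tfrac{15}2).$$

Tabulated values of $\zeta$ give these terms as $0.27284$, $0.13393$, $-0.01706$ and $0.01181$. Thus $0.389<J<0.402$, which gives the bounds on $\kappa$ quoted above. Equation (16) becomes

$$\Omega_{2p_F}=-\frac{\zeta(3)}2\,NF''(0)\,\frac{T^3}{T_F}-\kappa\,NF'''(0)\,\frac{T^{7/2}}{T_F^{3/2}}+O(T^{4-\delta}). \tag{24}$$

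The thermal smearing is essential here. With the zero temperature bubble $a^2=z$ is a polynomial, so $a^2\bar a$ is analytic in a half plane and its finite part vanishes.

We now apply Eq. (24) to the diagrams. When the Fourier series is resummed, the factors $\varphi_j(0)$ rebuild the kernel $V^{ph}$ at $\mathbf k=\mathbf k'=0$, $q=2p_F$. By Eq. (2) and antisymmetry this is the spin matrix $V_\pi\delta_{\alpha\beta}\delta_{\gamma\delta}-V_0\delta_{\alpha\gamma}\delta_{\beta\delta}$. Its singlet and triplet eigenvalues, multiplied by $N$, are

$$g_s=N(2V_\pi-V_0)=-\tfrac12(A_s+3A_a),\qquad g_a=-NV_0=-\tfrac12(A_s-A_a). \tag{25}$$

For the second order diagram $F'''=0$ and $F''=-(g_s^2+3g_a^2)/4=-(A_s^2+3A_a^2)/4$. Equation (24) then gives half of the known $T^3$ term. This agrees with Ref. [5], where the regions $q=0$ and $q=2p_F$ were found to contribute equally. For the third order ring,

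$$F'''=g_s^3+3g_a^3=-\tfrac12\left(A_s^3+9A_sA_a^2+6A_a^3\right),$$

which gives the $T^{7/2}$ term in Eq. (3).

The Hartree-Fock terms do not alter this result. Both $\Omega_{HF}$ and the Hartree-Fock self-energy $\Sigma$ have expansions in $T^2$. To third order, $\Sigma$ enters the diagrams of Eq. (5) only through the derivative of the second order diagram with respect to $\epsilon$, for the dispersion $\xi+\epsilon\Sigma$. This dispersion satisfies our assumptions for small $\epsilon$. All the estimates above may be differentiated with respect to such a parameter, provided $x$ is measured from the shifted $2p_F$. The derivative therefore contains only the powers $1$, $T^2$ and $T^3$, up to $O(T^{4-\delta})$. This completes the derivation of Eq. (3).

The estimates are also preserved by $T\partial_T+\nu\partial_\nu$, so Eq. (3) may be differentiated with respect to $T$. At fixed density the chemical potential moves by $O(T^2)$. The thermal part of the free energy therefore differs from that of $\Omega$ only by $O(T^4)$. Applying $-T\partial_T^2$ and using $n=2NT_F$ gives Eq. (4).

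The new term cannot vanish for a repulsive potential. If the potential is non-negative in real space, then $V_0>0$ and $|V_\pi|\le V_0$. It follows that $g_s\le NV_0=-g_a$, and so

$$A_s^3+9A_sA_a^2+6A_a^3\ \ge\ 4(NV_0)^3 . \tag{26}$$

This includes potentials with $U(2p_F)=0$, for which the term arises through exchange. Equality holds for a contact interaction. In that case, with $\bar I=NI$, the ratio of Eq. (4) to the second order term $-3\zeta(3)\bar I^2(T/T_F)^2$ is about $0.84\,\bar I\,(T/T_F)^{1/2}$.

Equation (24) does not require $\Phi$ to be a polynomial, so it also applies to the paramagnon model [13] used in Ref. [2]. For a parabolic band and $0<\bar I<1$,

$$\Delta\Omega=T\sum_\nu\int_{q<q_c}\!\frac{d^2q}{(2\pi)^2}\left\{\tfrac32\left[\ln(1-I\chi)+I\chi\right]+\tfrac12\left[\ln(1+I\chi)-I\chi\right]\right\}, \tag{27}$$

where $\chi=\chi[1]$ is the full bubble for one spin. Equation (7) gives $0\le\chi\le N$, so the integrand is a smooth function of $\chi$. Also $\chi^0=N$, because the static bubble is constant up to $2p_F$ [12]. Hence

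$$F''(0)=-\tfrac12(g_s^2+3g_a^2),\qquad F'''(0)=g_s^3+3g_a^3,\qquad g_s=\frac{\bar I}{1+\bar I},\qquad g_a=\frac{-\bar I}{1-\bar I}.$$

Near $q=0$ the homogeneous part of $\chi$ is $N(1-\nu/u)$, with $u=(\nu^2+v_F^2q^2)^{1/2}$. The momentum integral is $(2\pi v_F^2)^{-1}\int_\nu u\,du\,F(-\nu/u)$. Its only part that is not smooth in $\nu\ge0$ is $-F''(0)\,\nu^2\ln\nu/4\pi v_F^2$. As in Ref. [5], the finite part of $2T\sum_{\nu>0}\nu^2\ln\nu$ is $-2T(2\pi T)^2\zeta'(-2)=2\zeta(3)T^3$. This region therefore repeats the first term of Eq. (24). For $q_c\neq2p_F$, with $\Theta_c=\Theta(q_c-2p_F)$, we obtain

$$\Delta\Omega=c_0+c_2T^2+(1+\Theta_c)\frac{\zeta(3)N}{4}(g_s^2+3g_a^2)\frac{T^3}{T_F}-\Theta_c\,\kappa N\,(g_s^3+3g_a^3)\frac{T^{7/2}}{T_F^{3/2}}+O(T^{4-\delta}). \tag{28}$$

For $q_c<2p_F$ this is the formula of Ref. [5], and there is no half-integer power. This explains why none was found in the long wavelength calculation of Ref. [2]. For $q_c>2p_F$ the $T^{7/2}$ term is present at every coupling below the Stoner instability, and it grows as $(1-\bar I)^{-3}$ near the instability. In this case Eq. (27) counts the second order diagram twice. Removing one copy changes the $T^3$ term but not the $T^{7/2}$ term.

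The present calculation shows that the thermodynamics of a 2D FL is not a series in integer powers of $T$ and logarithms. Equation (3) is exact for the perturbation series through third order, and Eq. (28) is exact in the coupling for the ring sum. We have not treated the complete series beyond third order. There we expect Cooper logarithms to renormalize the amplitudes in Eq. (4), as they do in the $T^2$ term [7,8], but we have not derived this. The $T^2$ term measures only $A_s^2+3A_a^2$. The $T^{5/2}$ term measures a second, independent combination of the same two amplitudes, and it is sensitive to their signs.
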